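\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Uniqueness, stability and bistability of solitons in quasi-one-dimensional
condensates with contact attraction and dipolar repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bright solitons of the one-dimensional Gross-Pitaevskii equation in which
contact attraction competes with dipole-dipole (DD) repulsion. We prove that there is
exactly one fundamental (even, single-humped) soliton for every strength of the
attraction and every negative chemical potential. The soliton is nondegenerate, and its
nonlinear stability is decided by the Vakhitov-Kolokolov criterion. These results need
no small parameter, and they hold for any bounded, integrable repulsive kernel which is
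a positive mixture of exponentials. For the DD kernel, the family is not entirely
stable. If the attraction does not exceed the integral of the kernel, solitons exist
only above a threshold norm, and those with a small chemical potential are unstable.
The exact asymptotic form of the threshold is found for weak attraction. If the
attraction slightly exceeds the integral, the solitons are bistable: two stable ones and
an unstable one share the same norm. For strong attraction, all fundamental solitons
are stable.
\end{abstract}

\maketitle

\section{Introduction}

Bright solitons form in an elongated Bose-Einstein condensate when the attraction
between atoms balances the dispersion of the matter wave \cite{Li}. In dipolar
condensates \cite{Lahaye}, the atoms also feel the long-range dipole-dipole (DD) force,
whose sign in a narrow waveguide is set by the orientation of the dipoles. The reduction
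to one dimension (1D) yields a Gross-Pitaevskii equation (GPE) with two cubic terms, a
local and a nonlocal one \cite{Sinha}. Similar equations describe light beams in media
with competing nonlinear responses \cite{Esbensen}.

Solitons supported by contact and DD terms of opposite signs were computed by Cuevas,
Malomed, Kevrekidis and Frantzeskakis \cite{Cuevas}. One of their main conclusions is
that an arbitrarily weak contact attraction suffices to create solitons against a fixed
DD repulsion. It was drawn from a finite-difference model, and the computed solitons
were found to be stable. Later studies of dipolar solitons \cite{Edmonds} and of their
optical counterparts \cite{Esbensen} used simulations and variational approximations.
Exact solutions are known in the weakly nonlocal approximation, where the convolution is
replaced by a derivative term \cite{KB}. Soliton bistability, a concept which goes back
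to Ref.~\cite{Kaplan}, was recently reported for the soliton-droplet transition in
dipolar gases \cite{Schubert}.

Rigorous results are available for trapped dipolar ground states \cite{Bao}, for dark
solitons \cite{deLaire}, and for purely \emph{attractive} nonlocal interactions. In the
last case, uniqueness was proved by Lieb for the Coulomb kernel \cite{Lieb}, and recently
for general Riesz kernels \cite{Fan,Xia}. These proofs exploit the positivity of the
attraction. With competing terms, the interaction changes sign in the coordinate space
and, for weak attraction, in the Fourier space too. To the best of our knowledge,
uniqueness and nondegeneracy of the bright solitons have not been established in this
situation.

The objective of this work is to prove both properties for the continuum model with
contact attraction and DD repulsion, at all values of its parameters, and to derive the
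consequences for stability. The key step is an inequality, Eq.~(\ref{Zbound}) below, for
the action of the linearized operator on the soliton's profile multiplied by its
logarithm. Several other ingredients are known. The passage from nondegeneracy to
uniqueness by continuation follows Frank and Lenzmann \cite{FL}. Symmetric densities
were decomposed into layers, in a uniqueness problem, in Ref.~\cite{DYY}. A
Perron-Frobenius argument for the derivative of a ratio of two functions, closed by a
test function, appears in Ref.~\cite{Fan} for the attractive problem. The positivity of
$K(x+y)$ as a quadratic form is the usual reflection positivity \cite{FILS}.

The model is introduced in Section II. Existence, uniqueness and nondegeneracy are proved
in Section III. Section IV deals with stability, the threshold norm and bistability, and
Section V concludes the paper.

\section{The model}

In the notation of Ref.~\cite{Cuevas}, the free-space GPE is
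\begin{equation}
i\psi_t=-\frac12\psi_{xx}+\left[g_c|\psi|^2+g_d\,K*|\psi|^2\right]\psi ,
\label{GPE}
\end{equation}
where $*$ is the convolution. We set $g_d=1$ and $g_c=-a<0$. The DD kernel of the
single-mode approximation \cite{Sinha,Cuevas} is
\begin{equation}
K(x)=\frac{10}{\pi}\left[(1+2x^2)e^{x^2}\mathrm{erfc}(|x|)-\frac{2|x|}{\sqrt\pi}\right].
\label{SMA}
\end{equation}
Differentiating $e^{x^2}\mathrm{erfc}(x)=\pi^{-1/2}\int_0^\infty e^{-r^2/4-rx}\dd r$
twice shows that it belongs to the class
\begin{equation}
K(x)=\int_0^\infty e^{-r|x|}\,\dd\nu(r),\qquad \nu\ge0,\qquad
\int_0^\infty(1+r^{-1})\,\dd\nu<\infty ,
\label{class}
\end{equation}
with $\dd\nu=Ar^2e^{-r^2/4}\dd r$ and $A=5\pi^{-3/2}$. The exponential kernel of nonlocal
optics is another member of this class. We define
\[
g_0=\int_{-\infty}^{\infty}K\,\dd x,\qquad \delta=a-g_0,\qquad
B(k)=a-\hat K(k)=\delta+\int_0^\infty\frac{2k^2\,\dd\nu}{r(r^2+k^2)} .
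\]
Kernel (\ref{SMA}) has $K(0)=10/\pi$, $g_0=20\pi^{-3/2}\approx3.59$ and
$K(x)\le2A|x|^{-3}$.

Stationary states with chemical potential $\mu<0$ are written as
$\psi=2^{-1/2}u(x)e^{-i\mu t}$. With $\omega=-2\mu$, $\rho=u^2$ and $\Phi=K*\rho$, they
satisfy
\begin{equation}
u''=wu,\qquad w\equiv\omega+\Phi-a\rho ,
\label{stat}
\end{equation}
and their norm is $N=\int|\psi|^2\dd x=\frac12\int\rho\,\dd x$. A \emph{fundamental
soliton} (FS) is a positive even solution $u\in H^1(\mathbb R)$ which is nonincreasing at
$x>0$. Any FS belongs to $H^2\cap C^3$. Its potential $\Phi$ is even and nonincreasing at
$x>0$, being the convolution of two such functions.

Real and imaginary perturbations are governed, respectively, by the operators
\begin{equation}
L\varphi=-\varphi''+(w-2a\rho)\varphi+2u\,K*(u\varphi),\qquad L_-=-\partial_x^2+w .
\label{L}
\end{equation}
Both have the essential spectrum $[\omega,\infty)$. Since $L_-u=0$ and $u>0$, the
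operator $L_-$ is nonnegative and its kernel is spanned by $u$. We denote the $L^2$
product by $(\cdot,\cdot)$ and put $Q(\varphi)=(\varphi,L\varphi)$. A soliton is called
\emph{stable} if solutions which start close to it in $H^1$ remain close, for all times,
to the set of its translations and phase rotations. Otherwise it is \emph{unstable}. The
letter $C$ stands for positive constants which may change from line to line.

\section{Existence and uniqueness of the fundamental solitons}

The result of this section is the following.

\begin{theorem}
Let $K$ be any kernel of the form (\ref{class}). For every $a>0$ and $\mu<0$ there is
exactly one FS, and it depends analytically on $a$ and $\mu$. The operator $L$ has
exactly one negative eigenvalue, which is simple, and its kernel is spanned by $u'$.
\end{theorem}

We first show that \emph{every} FS has the stated spectral properties, and then count the
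solitons.

\subsection{The shape of the soliton}

On the half-line $x>0$, let
\[
p=-u',\qquad q=p^2,\qquad m=-\rho'=2up,\qquad \dd m_x=m(x)\,\dd x,\qquad \rho_0=\rho(0).
\]
The function $G(x)=\int_x^\infty K$ is nonnegative, nonincreasing and convex. With the
antisymmetric kernel $\Gamma(x,y)=\mathrm{sgn}(y-x)\,G(|y-x|)$, one has, for $x,y>0$,
\begin{equation}
\int_0^x[K(y-z)\pm K(y+z)]\,\dd z
=g_0\mathbf 1_{y<x}+\Gamma(x,y)\mp G(x+y)-(1\mp1)G(y).
\label{slab}
\end{equation}
The density is a superposition of layers,
$\rho(z)=\int_0^\infty\mathbf 1_{|z|<x}\,\dd m_x$. Hence Eq.~(\ref{slab}) with the upper
sign gives
\begin{equation}
w(y)=\omega-\delta\rho(y)+\int_0^\infty[\Gamma(x,y)-G(x+y)]\,\dd m_x .
\label{w}
\end{equation}
Further, Eq.~(\ref{stat}) implies $q(s)=\int_s^\infty w\,\dd m$. To evaluate this
integral, we introduce
\[
\beta(s)=\frac1{\rho(s)^2}\iint_{x,y>s}G(x+y)\,\dd m_x\dd m_y .
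\]
This is the mean of $G(X+Y)$ for independent random variables $X,Y$, each exceeding $x$
with probability $\min\{1,\rho(x)/\rho(s)\}$. Therefore $\beta$ is nonincreasing, and
$\beta(s)\le G(2s)$. The contribution of $\Gamma$ from the region $x,y>s$ vanishes by
antisymmetry. The condition $q(0)=0$ thus reads
\begin{equation}
\omega/\rho_0=\delta/2+\beta(0),
\label{peak}
\end{equation}
and, after eliminating $\delta$, we obtain
\begin{equation}
q(s)=\omega\rho\left(1-\frac{\rho}{\rho_0}\right)+[\beta(0)-\beta(s)]\rho^2
+\iint_{x<s<y}[G(y-x)-G(y+x)]\,\dd m_x\dd m_y .
\label{first}
\end{equation}
All three terms are nonnegative, whatever the sign of $\delta$.

On the other hand, $q(s)=\omega\rho-a\rho^2/2+\rho\bar\Phi(s)$, where the average
$\bar\Phi(s)=\rho(s)^{-1}\int_s^\infty\Phi\,\dd m$ is nonincreasing. Setting $s=0$ gives
\begin{equation}
\kappa^2\equiv a\rho_0/2=\omega+\bar\Phi(0),\qquad
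0\le\bar\Phi(0)\le K(0)\int\rho\,\dd x .
\label{kappa}
\end{equation}
Together with Eq.~(\ref{first}), this yields
\[
\omega\rho(1-\rho/\rho_0)\le q\le\kappa^2\rho(1-\rho/\rho_0).
\]
Let $x_0$ be the largest point at which $\rho=\rho_0$. Integration of the left inequality
gives $\rho\le\rho_0\sech^2[\sqrt\omega(x-x_0)]$ for $x>x_0$, so that $u''(x_0)<0$. This
excludes a flat top, i.e., $x_0=0$. It follows that
\begin{equation}
\rho_0\sech^2(\kappa x)\le\rho\le\rho_0\sech^2(\sqrt\omega x),\qquad
\sqrt\omega\tanh(\sqrt\omega x)\le p/u\le\kappa .
\label{bounds}
\end{equation}
In particular, $u$ and its first three derivatives decay exponentially. For the norm and
for $T=\int u'^2\dd x$, Eqs.~(\ref{peak}), (\ref{kappa}) and (\ref{bounds}) give
\begin{equation}
T\le\kappa\rho_0,\qquad N\ge\frac{2\kappa}{a}\ge\frac{2\sqrt\omega}{a};\qquad
\rho_0\le\frac{2\omega}{\delta},\quad N\le\frac{2\sqrt\omega}{\delta}\quad
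\text{if }\delta>0 .
\label{norm}
\end{equation}

We also need the virial identities. Let
$\langle F\rangle=\int F(k)|\hat\rho(k)|^2\dd k/2\pi$ and $D=k\partial_k$.
Multiplication of Eq.~(\ref{stat}) by $u$ gives $T+2\omega N=\langle B\rangle$. The
soliton is a critical point of the action $T/2+\omega N-\langle B\rangle/4$. On the
dilated profile $e^{t/2}u(e^tx)$, the action equals
$e^{2t}T/2+\omega N-e^t\langle B(e^tk)\rangle/4$. Its first and second derivatives at
$t=0$ yield
\begin{equation}
3T=2\omega N+\langle DB\rangle,\qquad
Q(xu'+u/2)=-\tfrac14\langle(D^2-1)B\rangle .
\label{virial}
\end{equation}
Here $DB$ is the Fourier transform of the bounded continuous function $K_1=(xK)'$. If
$\nu\ne0$, then $DB>0$ for $k\neq0$, and $K_1(0)=K(0)>0$.

\begin{lemma}
Consider a set of FSs with fixed $a$, bounded $\omega$, and kernels
$\theta K(\epsilon x)$ with bounded $\theta\ge0$ and $\epsilon>0$. If the functions
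$\rho/\rho_0$ have a common integrable majorant, then $\rho_0$ is bounded on this set.
\end{lemma}

\noindent\textit{Proof.} Suppose that $\rho_0\to\infty$. By Helly's theorem and dominated
convergence, we may assume that $\rho/\rho_0\to\tilde\rho$ in $L^1$, and that $\theta$
and $\epsilon$ converge. Dividing Eq.~(\ref{kappa}) by $\rho_0$, we find
$\theta K(0)\int\tilde\rho\ge a/2$ in the limit. Thus $\theta>0$, $\nu\neq0$ and
$\tilde\rho\ne0$. Equations (\ref{norm}) and (\ref{virial}) give
$0\le\langle DB\rangle/\rho_0^2\le3\kappa/\rho_0\to0$, hence
\[
\iint K_1(\epsilon(x-y))\,\tilde\rho(x)\tilde\rho(y)\,\dd x\,\dd y=0 .
\]
But this integral is positive, both for $\epsilon>0$ and for $\epsilon=0$. $\square$

\subsection{Odd perturbations}

Here we prove that $Q(\varphi)\ge0$ for odd $\varphi$, with equality only for multiples
of $u'$. On odd functions restricted to the half-line, the convolution acts through the
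kernel $K_-(x,y)=K(x-y)-K(x+y)\ge0$. We substitute $\varphi=cp$ and use $Lp=0$, which
gives
\[
(pL\varphi)(y)=-(qc')'-\frac{m(y)}2\int_0^\infty K_-(x,y)[c(y)-c(x)]\,\dd m_x .
\]
Integration over $y>s$ removes the antisymmetric contribution from $x,y>s$. In terms of
$f=pc'$, the result is
\begin{equation}
\int_s^\infty pL\varphi\,\dd y=p(s)\,[(1-\mathcal T)f](s),
\label{int}
\end{equation}
where $\mathcal T$ is the integral operator on $L^2(0,\infty)$ with the symmetric
nonnegative kernel
\[
\mathcal T(s,t)=\frac1{2p(s)p(t)}\iint_{x<\min(s,t),\ y>\max(s,t)}K_-(x,y)\,
\dd m_x\dd m_y .
\]
For $\varphi\in C_c^\infty(0,\infty)$, extended as an odd function, an integration by
parts then gives
\begin{equation}
Q(\varphi)=2\,(f,(1-\mathcal T)f).
\label{Qodd}
\end{equation}

The operator $\mathcal T$ is of the Hilbert-Schmidt class. Indeed, for $s\le t$ the
double integral is at most
\[
\rho(t)\min\{K(0)[\rho_0-\rho(s)],\,E(t)\},\qquad
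E(t)\equiv\rho_0K(t/2)+K(0)\rho(t/2),
\]
and $E\in L^2$. By Eq.~(\ref{bounds}), $\rho_0-\rho(s)\le Cs^2$,
$p(s)\ge C^{-1}\min(s,1)u(s)$, and $u(t)/u(s)\le2e^{-\sqrt\omega(t-s)}$. Hence
$\mathcal T(s,t)\le Cu(t)$ for $s\le1$, and
$\mathcal T(s,t)\le CE(t)e^{-\sqrt\omega(t-s)}$ for $s\ge1$.

The next lemma is the central step.

\begin{lemma}
Let $R\ge0$ and $\ell(y)=\ln[\rho(R)/\rho(y)]$. Let $\varphi$ be the odd function equal
to $u\ell$ for $y>R$ and to zero for $0\le y\le R$. Then
$Z(s)\equiv\int_s^\infty pL\varphi\,\dd y>0$ for all $s>R$.
\end{lemma}

\noindent\textit{Proof.} We write $b=\rho(R)$, $\sigma=\rho(s)$, $\lambda=\ell(s)>0$,
$\eta=\sigma/b=e^{-\lambda}$, and $h=u\varphi$. Since $\rho\ell'=m$, we have
$L_-(u\ell)=-u^{-1}(\rho\ell')'=2u(w+q/\rho)$. Thus, for $y>R$,
\[
pL\varphi=m\,[\,w+q/\rho-ah+K_-h\,].
\]
As $q'=-wm$, an integration by parts gives
$\int_s^\infty(q/\rho)\,\dd m=\int_s^\infty(\ell-\lambda)w\,\dd m$. Therefore
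\begin{equation}
Z(s)=\int_s^\infty[(1+\ell-\lambda)w-ah+K_-h]\,\dd m .
\label{Z}
\end{equation}
The function $h$ is also a superposition of layers:
$h(z)=\int_R^\infty\mathbf 1_{z<x}(\ell_x-1)\,\dd m_x$ for $z\ge0$, where
$\ell_x=\ell(x)$. The total weight $\int_R^\infty(\ell_x-1)\,\dd m_x=h(R)$ is zero, so the
last term of Eq.~(\ref{slab}) drops out, and
\begin{equation}
(K_-h-ah)(y)=-\delta h(y)+\int_R^\infty[\Gamma(x,y)+G(x+y)](\ell_x-1)\,\dd m_x .
\label{Kh}
\end{equation}

We insert Eqs.~(\ref{w}) and (\ref{Kh}) into Eq.~(\ref{Z}). The local terms are
integrated with $\rho$ as the variable, and they contribute
\[
Z_0=2\omega\sigma-(2+\lambda)\sigma^2\delta/2 .
\]
The rest is an integral with respect to $\dd m_x\dd m_y$ over $x>0$, $y>s$, with the
integrand
\[
\begin{cases}
[G(y-x)-G(y+x)](1+\ell_y-\lambda), & x<R,\\[2pt]
\Gamma(x,y)(\ell_x+\ell_y-\lambda)+G(x+y)(\ell_x-\ell_y+\lambda-2), & x>R .
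\end{cases}
\]
Let $I_1=(R,s)$ and $I_2=(s,\infty)$, and let $\beta_{ij}$ be the mean of $G(x+y)$ over
$I_i\times I_j$ with the weight $\dd m_x\dd m_y$. There are three regions.

(i) For $x<R$, the integrand is nonnegative.

(ii) For $x\in I_2$, the antisymmetric terms cancel, and the contribution is
$(\lambda-2)\sigma^2\beta_{22}$.

(iii) For $x\in I_1$, the integrand equals
\[
[G(y-x)-G(y+x)](\ell_y-\lambda)+[G(y-x)+G(y+x)]\ell_x-2G(x+y).
\]
The first term is nonnegative. Let $\bar G(y)$ be the mean of $G(x+y)$ over $x\in I_1$.
Convexity and monotonicity of $G$ give $G(y-x)+G(y+x)\ge2G(y)\ge2\bar G(y)$. Since
$\int_{I_1}\dd m=b-\sigma$ and $\int_{I_1}\ell\,\dd m=b-\sigma-\sigma\lambda$, the
integral over $x$ is at least $-2\sigma\lambda\bar G(y)$. Hence this region contributes
at least $-2\lambda\sigma^2\beta_{12}$.

Next, Eq.~(\ref{peak}) implies $\delta/2\le\omega/b-\beta(R)$. Using this in $Z_0$ and
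collecting the terms, we get
\begin{equation}
Z\ge\omega\sigma[2-(2+\lambda)\eta]
+\sigma^2[(2+\lambda)\beta(R)+(\lambda-2)\beta_{22}-2\lambda\beta_{12}].
\label{Zmid}
\end{equation}
The difference $\Delta=\beta_{12}-\beta_{22}$ is nonnegative because $G$ is
nonincreasing. The kernel $G(x+y)=\int r^{-1}e^{-rx}e^{-ry}\dd\nu$ is positive
semidefinite, so that $\beta_{11}-2\beta_{12}+\beta_{22}\ge0$, i.e.,
$\beta_{11}\ge\beta_{22}+2\Delta$. Consequently,
\[
\beta(R)=(1-\eta)^2\beta_{11}+2\eta(1-\eta)\beta_{12}+\eta^2\beta_{22}
\ge\beta_{22}+2(1-\eta)\Delta .
\]
When this is substituted in Eq.~(\ref{Zmid}), the terms with $\beta_{22}$ cancel, and
\begin{equation}
Z(s)\ge\left[2-(2+\lambda)e^{-\lambda}\right]\left(\omega\sigma+2\Delta\sigma^2\right)>0,
\label{Zbound}
\end{equation}
because $2e^{\lambda}>2+\lambda$. $\square$

Lemma 2 implies that $\|\mathcal T\|<1$. To see this, let $\mathcal T_R$ be the operator
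with the kernel $\mathcal T(s,t)$ restricted to $s,t>R$. By the Hilbert-Schmidt property,
$\|\mathcal T_R\|$ is continuous in $R\ge0$ and vanishes as $R\to\infty$. If
$\|\mathcal T\|\ge1$, then $\|\mathcal T_R\|=1$ for some $R$. A compact symmetric
operator with a nonnegative kernel has its norm as an eigenvalue, with a nonnegative
eigenfunction. So $\mathcal T_Rf_1=f_1$ for some $f_1\ge0$, $f_1\ne0$.

Now take $\varphi$ from Lemma 2. The ratio $c=\varphi/p$ is continuous and vanishes on
$(0,R]$. By Eq.~(\ref{bounds}), the function $f=pc'=\varphi'-\varphi p'/p$ is bounded and
decays exponentially (for $R=0$, note that $\varphi=O(y^2)$ at the origin). Equation
(\ref{int}) applies for $s>R$, and gives
\[
0=((1-\mathcal T_R)f_1,f)=\int_R^\infty f_1\,\frac{Z}{p}\,\dd s>0,
\]
a contradiction. Thus $\|\mathcal T\|<1$. By approximation in $H^1$ and Fatou's lemma,
Eq.~(\ref{Qodd}) yields
\begin{equation}
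Q(\varphi)\ge2(1-\|\mathcal T\|)\int_0^\infty p^2\,[(\varphi/p)']^2\,\dd x
\label{odd}
\end{equation}
for all odd $\varphi\in H^1$, which is the required statement.

\subsection{Even perturbations}

Let $\varphi\neq0$ be even, with $\varphi(0)=0$. Then
$\tilde\varphi=\mathrm{sgn}(x)\varphi$ is an odd function in $H^1$, and
Eq.~(\ref{class}) gives
\[
Q(\varphi)=Q(\tilde\varphi)
+8\int_0^\infty\left(\int_0^\infty e^{-rx}u\varphi\,\dd x\right)^2\dd\nu(r).
\]
Here the repulsive sign of the nonlocal term works in our favor. Both terms are
nonnegative. The first one vanishes only if $\tilde\varphi$ is a multiple of $p$, and
then the second one is positive, provided that $\nu\ne0$. Hence $Q(\varphi)>0$. Every
two-dimensional space of functions contains a nonzero element vanishing at the origin,
so we have proved the following property:
\begin{equation}
\text{there is no two-dimensional space of even functions on which }Q\le0 .
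\label{P}
\end{equation}
For $\nu=0$, this is a standard fact about
$L=-\partial_x^2+\omega-6\omega\sech^2(\sqrt\omega x)$, whose only nonpositive
eigenvalues are $-3\omega$ and $0$, the latter with an odd eigenfunction.

Finally, $Lu=2u''-2\omega u$, so that $Q(u)<0$. By (\ref{P}), $L$ has exactly one
negative eigenvalue and no zero mode in the even sector. Together with Eq.~(\ref{odd}),
this proves the spectral part of Theorem 1 for every FS.

\subsection{Continuation to the local model}

We fix $a$ and $\omega$, and replace $K$ by $\theta K$, with $0\le\theta\le1$. Let
$\Sigma$ be the set of pairs $(\theta,u)$, where $u$ is an FS for the kernel $\theta K$.

The set $\Sigma$ is compact in $[0,1]\times H^2$. Indeed, Eq.~(\ref{bounds}) and Lemma 1
bound $\rho_0$ on $\Sigma$. Then $|u|+|u'|+|u''|\le Ce^{-\sqrt\omega|x|}$ uniformly. Any
sequence thus has a subsequence which converges in $H^1$ and, by Eq.~(\ref{stat}), in
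$H^2$. The limit is even and nonincreasing. It is positive because of
Eq.~(\ref{bounds}) and the inequality $\rho_0\ge2\omega/a$.

At each point $(\theta_0,u)$ of $\Sigma$, the operator $L$ is invertible on even
functions. The implicit function theorem provides a locally unique branch $u_\theta$ of
even solutions, continuous in $H^2$ and hence, by Eq.~(\ref{stat}), in $C^2$. This branch
consists of FSs for $\theta\ge0$ close to $\theta_0$. To check this, choose $X>0$ such
that $a\rho<\omega/2$ for $x\ge X$. On $[0,X]$, the function $u_\theta$ is positive and
decreasing, since $u>0$, $u''(0)<0$ and $p>0$ on $(0,X]$. At $x\ge X$ we have
$w_\theta>0$, so $u_\theta^2$ is convex. As it tends to zero, it is nonincreasing. It
cannot reach zero, by the uniqueness theorem for the linear equation
$u_\theta''=w_\theta u_\theta$.

Consequently, the number of FSs is finite and locally constant in $\theta$. At $\theta=0$
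the only FS is $\sqrt{2\omega/a}\,\sech(\sqrt\omega x)$. Hence there is exactly one FS at
$\theta=1$. The same local argument, with $(\omega,a)$ as parameters, gives analyticity,
since Eq.~(\ref{stat}) is polynomial in $u$, $\omega$ and $a$. Theorem 1 is proved.

\section{Stability of the soliton family}

Equation (\ref{GPE}) is globally well posed in $H^1$ \cite{Cazenave}. We use the
following result of the theory of Grillakis, Shatah and Strauss \cite{GSS}, see also
Ref.~\cite{Weinstein}. Suppose that, on a smooth family of solitons, the Hessian of the
action has one simple negative eigenvalue, a kernel generated by the symmetries, and the
rest of its spectrum positive and separated from zero. Then a soliton is stable if
$\dd N/\dd\omega>0$ and unstable if $\dd N/\dd\omega<0$. Theorem 1 verifies these
hypotheses for the Hessian $\mathrm{diag}(L,L_-)$. (The instability theorem is applied
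to even solutions, which can be close to a translated soliton only if the translation is
small.)

Thus, for every kernel (\ref{class}), \emph{the FS is stable if $\dd N/\dd\mu<0$ and
unstable if $\dd N/\dd\mu>0$}, which is the Vakhitov-Kolokolov (VK) criterion \cite{VK}.
For the DD kernel, both signs occur.

\begin{theorem}
Let $K$ be kernel (\ref{SMA}). For each $a>0$, the derivative $\dd N/\dd\mu$ has at most
finitely many zeros, and the following holds.

(a) There is a constant $C_0$ such that the FS is stable whenever $a\ge C_0$ or
$a^2|\mu|\ge C_0$.

(b) If $a\le g_0$, the FS is unstable for all sufficiently small $|\mu|$. The norm
attains a positive minimum $N_{\rm thr}(a)$, below which there are no FSs.

(c) The threshold obeys
\begin{equation}
\lim_{a\to0}a^2N_{\rm thr}(a)=8K(0)=80/\pi .
\label{thr}
\end{equation}
For any $\xi_0>0$, all FSs with $a^2|\mu|\ge\xi_0$ are stable when $a$ is small enough.

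(d) If $a>g_0$, the FS is stable for all sufficiently small $|\mu|$, and $N\to0$ as
$\mu\to0$. There is $a_1>g_0$ such that, for each $a\in(g_0,a_1)$, all norms in some open
interval are shared by at least two stable FSs and an unstable one.
\end{theorem}

The sign of $j\equiv\dd N/\dd\omega$ will be determined by means of test functions.

\begin{lemma}
If some even $\varphi\perp u$ has $Q(\varphi)<0$, then $j<0$. Further, $j>0$ if and only
if $Q(\varphi)>0$ for all nonzero even $\varphi\perp u$.
\end{lemma}

\noindent\textit{Proof.} The function $\chi=\partial u/\partial\omega$ satisfies
$L\chi=-u$ and $(\chi,u)=j$. Hence $Q(\chi)=-j$, and $(\varphi,L\chi)=0$ for
$\varphi\perp u$. If $j\ge0$ and $Q(\varphi)<0$, or if $j>0$, $\varphi\neq0$ and
$Q(\varphi)\le0$, then $\chi$ and $\varphi$ span a space forbidden by (\ref{P}). If
$j\le0$, the function $\varphi=\chi-ju/(2N)$ is orthogonal to $u$ and has
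$Q(\varphi)=j+j^2Q(u)/(2N)^2\le0$. It is nonzero, since $Lu$ is not a multiple of $u$.
$\square$

\subsection{Stable solitons}

We show that $j>0$ sufficiently far along any sequence of the following four types:
\begin{enumerate}
\item[(i)] $a\to\infty$;
\item[(ii)] $a^2\omega\to\infty$;
\item[(iii)] $\omega\to0$ at fixed $a>g_0$;
\item[(iv)] $a\to0$ and $a^2|\mu|\to\xi\in(0,\infty)$.
\end{enumerate}
The substitution $u=\sqrt{\omega/a}\,U(\sqrt\omega x)$ turns $U$ into the FS with
$\omega=a=1$ and the kernel $K_*(y)=K(y/\sqrt\omega)/(a\sqrt\omega)$. It preserves the
sign of $Q$. In case (i) $\int K_*\to0$, and in case (ii) $K_*(0)\to0$. In case (iii)
$K_*$ concentrates at the origin, with the integral $c_1=g_0/a<1$. In case (iv) $K_*$
tends, boundedly and locally uniformly, to the constant $c_0=K(0)/\sqrt{2\xi}$. We set
$c_0$ and $c_1$ equal to zero in the cases where they have not been defined. Then, for
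any sequence $h_n\to h$ in $L^1\cap L^2$,
\[
K_**h_n\to c_0\int h+c_1h\ \text{ in }L^2_{\rm loc},\qquad
(h_n,K_**h_n)\to c_0\Big(\int h\Big)^2+c_1\int h^2 .
\]

The amplitude $U(0)$ stays bounded. In cases (i) and (iii) this follows from
Eq.~(\ref{norm}), and in case (iv) from Lemma 1. In case (ii), Eqs.~(\ref{kappa}) and
(\ref{bounds}) give $U(0)^2/2\le1+2K_*(0)U(0)^2$. As in Section III D, the profiles are
precompact in $H^1$, with a common exponential majorant. Any limit is an FS of a local
equation, hence it equals
\[
U_\infty=\kappa_0\sqrt{2/(1-c_1)}\,\sech(\kappa_0y),\qquad
\kappa_0^2=1+c_0\int U_\infty^2 .
\]

Suppose that $j\le0$ along a subsequence. Lemma 3 provides even $\varphi_n\perp U_n$ with
$\|\varphi_n\|_{H^1}=1$ and
\[
1+\int(K_**U_n^2)\varphi_n^2-3\int U_n^2\varphi_n^2
+2(U_n\varphi_n,K_**(U_n\varphi_n))\le0 .
\]
We may assume that $\varphi_n$ tends to $\varphi$ weakly in $H^1$. Then
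$U_n\varphi_n\to U_\infty\varphi$ in $L^1\cap L^2$. The inequality shows that
$\varphi\ne0$. Moreover, $\varphi\perp U_\infty$, and lower semicontinuity gives
\[
\int\left\{\varphi'^2+[\kappa_0^2-3(1-c_1)U_\infty^2]\varphi^2\right\}\dd y\le0 .
\]
This contradicts Lemma 3 for the local equation, in which $N\propto\sqrt\omega$ and
$j>0$.

Cases (i) and (ii) prove part (a). Cases (ii) and (iv) prove the stability statement of
part (c). Case (iii) and Eq.~(\ref{norm}) prove the first statement of part (d). In case
(iv) we also have $\int U_\infty^2=4\kappa_0$, so that
$\kappa_0=2c_0+\sqrt{4c_0^2+1}$, and
\begin{equation}
a^2N\to4K(0)+2\sqrt{4K(0)^2+2\xi}\qquad(a\to0,\ a^2|\mu|\to\xi).
\label{flat}
\end{equation}
Thus, for weak attraction, $N$ changes appreciably only on the large scale
$|\mu|\sim a^{-2}$. This agrees with the nearly flat curves $N(\mu)$ reported in
Ref.~\cite{Cuevas}.

\subsection{The threshold norm and the unstable branch at $a<g_0$}

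Let $\gamma=g_0-a>0$. Equation (\ref{peak}) gives $\beta(0)>\gamma/2$. Let $X$ and $Y$ be
independent random variables, each exceeding $x\geq0$ with probability $\sech^2x$. The
lower bound on $\rho$ in Eq.~(\ref{bounds}) implies
$\beta(0)\le\mathbb E\,G((X+Y)/\kappa)$. As $G(0)=g_0/2$, this means that
\[
J(1/\kappa)<a/2,\qquad J(t)\equiv\mathbb E\int_0^{t(X+Y)}K(x)\,\dd x .
\]
The function $J$ increases from $0$ to $g_0/2$. Therefore, for all $\mu<0$,
\begin{equation}
\kappa>\frac1{J^{-1}(a/2)},\qquad N>\frac{2}{a\,J^{-1}(a/2)} .
\label{lower}
\end{equation}
Since $\mathbb EX=1$, we have $J(t)=2K(0)t+o(t)$ as $t\to0$. The bound on the norm is
then $[8K(0)+o(1)]/a^2$ as $a\to0$. Equation (\ref{flat}), with arbitrarily small $\xi$,
gives the matching upper bound on $\inf_\mu N$. This proves Eq.~(\ref{thr}).

To prove the instability, choose $s_0$ with $G(2s_0)\le\gamma/4$. Equation (\ref{first})
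gives $q\ge\gamma\rho^2/4$ for $x\ge s_0$, that is, $(1/u)'\ge\sqrt\gamma/2$. Hence
\begin{equation}
\rho(x)\le\frac{4}{\gamma(x-s_0)^2}\qquad(x>s_0),
\label{tail}
\end{equation}
uniformly in $\omega$. The amplitude $\rho_0$ is bounded below by Eq.~(\ref{lower}).
Lemma 1 then shows that it is also bounded above as $\omega\to0$.

Suppose that $j\ge0$ along a sequence $\omega_n\to0$. We have
$|u_n|+|u_n'|+|u_n''|\le C/(1+|x|)$. A subsequence thus converges in $H^1$ to an even
nonincreasing solution $u_*$ of Eq.~(\ref{stat}) with $\omega=0$, which is positive by
Eq.~(\ref{bounds}). Its potential satisfies
\[
\Phi_*(x)\le K(x/2)\int\rho_*+g_0\,\rho_*(x/2)\le C/x^2 .
\]

The function $x^{3/2}u_*(x)$ is unbounded. Otherwise, the same estimate would give
$\Phi_*\le Cx^{-3}$, and hence $u_*''\le Cx^{-3}u_*$. Integration from $x$ to infinity
would give $-u_*'\le Cu_*/x^2$, and $u_*$ could not tend to zero.

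This slowly decaying tail can release atoms at a vanishing energy cost. Fix a nonzero
smooth even function $\Theta\ge0$, supported in $1/2\le|x|\le1$. Let
$\phi_X=t_X\Theta(x/X)$, with $t_X$ determined by $(\phi_X,u_*)=(u_*,u_*)$. Then
$t_X\le C/[Xu_*(X)]$. Since $\rho_*$ and $\Phi_*$ are $O(X^{-2})$ on the support of
$\phi_X$, the form $Q_*$ associated with $u_*$ satisfies
\[
\int\phi_X'^2\,\dd x+|Q_*(\phi_X)|\le\frac{Ct_X^2}{X}\le\frac{C}{X^3u_*(X)^2}.
\]
The right-hand side tends to zero along some sequence $X\to\infty$. Using
$L_*u_*=2u_*''$, we find
\[
Q_*(u_*-\phi_X)=-2\int u_*'^2\,\dd x+4\int u_*'\phi_X'\,\dd x+Q_*(\phi_X)<0
\]
for a suitable large $X$. The even function $\varphi=u_*-\phi_X$ is orthogonal to $u_*$.
Its projections $\varphi_n$ onto $u_n^\perp$ converge to it in $H^1$, so that
$Q_n(\varphi_n)<0$ for large $n$. By Lemma 3, this contradicts $j\ge0$. Thus $j<0$ for
all small $\omega$.

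\subsection{The balanced case, $a=g_0$}

Here $B\ge0$, and $B(k)/k^2=2A\int_0^\infty re^{-r^2/4}(r^2+k^2)^{-1}\dd r$ diverges as
$k\to0$. We first show that $\rho_0\to0$ as $\omega\to0$.

Suppose instead that $\rho_0\ge\rho_1>0$ along a sequence. Then $\beta(0)\to0$ by
Eq.~(\ref{peak}). Since $\beta(0)\ge G(2x)[1-\rho(x)/\rho_0]^2$ for every $x>0$, the
ratio $\rho/\rho_0$ tends to $1$ locally uniformly. For an odd $F\in C_c^\infty$,
Eq.~(\ref{odd}) gives
\[
0\le Q(uF)=\int\rho F'^2\,\dd x-2\int B\,|\widehat{\rho F}|^2\,\frac{\dd k}{2\pi}.
\]
Dividing by $\rho_0$ and passing to the limit, we obtain
$\int k^2|\hat F|^2\dd k\ge2\rho_1\int B|\hat F|^2\dd k$. This fails for a sufficiently
stretched $F$, because $B/k^2\to\infty$ as $k\to0$. Hence $\rho_0\to0$.

Next, write $B=\int(2/r)\,v\,\dd\nu$ with $v=k^2/(r^2+k^2)$. From $Dv=2v(1-v)$ we get
$(D^2-1)v=3v-12v^2+8v^3$. Also,
\[
\int\frac2r\,v^2\,\dd\nu\le2A\int_0^\infty\frac{rk^4\,\dd r}{(r^2+k^2)^2}=Ak^2 .
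\]
Therefore $(D^2-1)B\ge3B-12Ak^2$. In addition,
$\langle k^2\rangle=\int\rho'^2\dd x\le4\rho_0T\le4\rho_0\langle B\rangle$. Equation
(\ref{virial}) now yields
\[
Q(xu'+u/2)\le-\tfrac34\,(1-16A\rho_0)\,\langle B\rangle ,
\]
which is negative for small $\omega$. The function $xu'+u/2$ is even and orthogonal to
$u$, so $j<0$ by Lemma 3.

For every $a\le g_0$, we have thus shown that $N$ decreases with $\omega$ near
$\omega=0$. By Eq.~(\ref{norm}), it diverges as $\omega\to\infty$. Hence it attains a
positive minimum, which completes the proof of part (b).

\subsection{Bistability}

For every $a$, the analytic function $j(\omega)$ has been shown not to vanish at small
and large $\omega$. Hence it has at most finitely many zeros.

At $a=g_0$, choose $\omega_1$ with $j(\omega_1)<0$. By continuity, this inequality
persists for $a$ in some interval $(g_0,a_1)$. For such $a$, Eq.~(\ref{norm}) shows that
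$N\to0$ as $\omega\to0$ and $N\to\infty$ as $\omega\to\infty$. Take a value of the norm
which is attained on the decreasing segment near $\omega_1$ and is not a critical value
of $N(\omega)$. Such values fill at least one open interval. The curve $N(\omega)$
crosses this level with $j<0$ on the segment. Its first and last crossings lie on
opposite sides of that point, and both have $j>0$. These three crossings represent one
unstable and two stable FSs with equal norms. Theorem 2 is proved.

\section{Conclusion}

We have proved that the quasi-1D GPE with contact attraction and DD repulsion has exactly
one fundamental soliton for each $g_c<0$ and $\mu<0$, that this soliton is nondegenerate,
and that the VK criterion governs its nonlinear stability. This establishes, in the
continuum model, the prediction of Ref.~\cite{Cuevas} that an arbitrarily weak attraction
supports solitons. The required norm, however, grows as $80/(\pi g_c^2)$. The stability
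found for the solitons computed in that work does not extend to the whole family. An
unstable branch exists whenever $|g_c|\le20\pi^{-3/2}$, and just above this value it
separates two stable branches. The bistability arises from the cubic terms alone.

Some questions remain open. The constants $C_0$ and $a_1$ were not evaluated, the exact
number of turning points of $N(\mu)$ was not found, and stability at those points was not
decided. Asymmetric and multi-humped solutions were not classified. The cut-off kernel
also used in Ref.~\cite{Cuevas} is not of the form (\ref{class}) and is not covered. The
DD attraction, optical lattices and collisions are outside the scope of this work.

\end{document}
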